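\documentclass{amsart}
\usepackage{amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\Bad}{\mathcal B}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\hK}{\widehat K}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title[Stationary free boundaries for the $p(x)$-Laplacian]{Regularity of stationary free boundaries for the $p(x)$-Laplacian without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary Lipschitz critical points of the one-phase Bernoulli functional for the $p(x)$-Laplacian with right hand side. This class contains all limits of the associated flame propagation problem. With no assumption of minimality, nondegeneracy or flatness, we prove that the free boundary is a $C^{1,\alpha}$ hypersurface on an open dense subset of the support of its flux measure. Away from the zero phase we obtain more: $|\nabla u|$ is H\"older continuous across the free boundary, every nondegenerate point is regular, and the degenerate points carry no flux. The main step is a regularity theorem for solutions close to $|x_n|$. No monotonicity formula is used.
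\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the problem
\begin{equation}\label{fb}
\begin{cases}
\Delta_{p(x)}u=f & \text{in } \Omega^+(u)=\{x\in\Omega: u(x)>0\},\\
|\nabla u|=g & \text{on } F(u)=\partial\Omega^+(u)\cap\Omega,
\end{cases}
\end{equation}
where $\Delta_{p(x)}u=\dv(|\nabla u|^{p(x)-2}\nabla u)$ and $\Omega\subset\R^n$ is open, $n\ge2$. Throughout, $f\in L^\infty(\Omega)$, the functions $p$ and $g$ are Lipschitz, and
$$1<p_{\min}\le p\le p_{\max}<\infty,\qquad 0<\inf g\le\sup g<\infty .$$

One of the main sources of \eqref{fb} is the flame propagation model
\begin{equation}\label{flame}
\Delta_{p_\eps(x)}u^\eps=\eps^{-1}\beta(u^\eps/\eps)+f^\eps,\qquad u^\eps\ge0,
\end{equation}
studied in \cite{DPS,LW1}. Here $\beta$ is Lipschitz, positive in $(0,1)$ and zero elsewhere. As $\eps\to0$ one obtains critical points of
\begin{equation}\label{energy}
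\int_\Omega\Big(\frac{|\nabla u|^{p(x)}}{p(x)}+\lambda\chi_{\Omega\setminus K}+fu\Big)dx,\qquad \lambda=\Big(1-\frac1p\Big)g^{p},
\end{equation}
where $K\subset\{u=0\}$ is the \emph{zero phase}. We call such pairs $(u,K)$ \emph{variational solutions} (Definition \ref{defsol}). They need not be minimizers. They may grow less than linearly at $F(u)$, and two sheets of $F(u)$ may collapse, as in $u=a|x_n|$. In fact $(|v|,\emptyset)$ is a variational solution for every $p(x)$-harmonic function $v$.

The existing theory for \eqref{fb} excludes these behaviors by hypothesis. Ferrari and Lederman \cite{FL1}, following De Silva \cite{D}, proved that viscosity solutions trapped between $(x_n-\eps)^+$ and $(x_n+\eps)^+$ have $C^{1,\alpha}$ free boundaries, and they treated Lipschitz free boundaries in \cite{FL2}. Lederman and Wolanski \cite{LW1,LW2} obtained regularity for limits of \eqref{flame} under additional assumptions, among them nondegeneracy. For recent progress on minimizers see \cite{DNY,B}.

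General variational solutions have been understood for the Laplacian. Weiss \cite{W} split $\Delta u$ into a smooth part, a part of multiplicity two and a degenerate part. Twenty years later Kriventsov and Weiss \cite{KW} proved that the degenerate part vanishes and that $F(u)$ is rectifiable. See also \cite{R}, and \cite{CL,TT} for the related theory of segregated states. All these works rest on monotonicity formulas of Weiss or Almgren type, which are not available when $p\ne2$.

Our first result is the counterpart of the theorem of \cite{FL1} at points of multiplicity two.

\begin{thm}[Two-sided flatness implies $C^{1,\alpha}$]\label{main1}
Given $\delta\in(0,1)$, there are $\bar\eps,\alpha,C>0$, depending only on $n,p_{\min},p_{\max},\delta$, with the following property. Let $(u,K)$ be a variational solution in $B_1$ with
$$\big|u-|x_n|\big|\le\bar\eps\ \text{ in }B_1,\qquad \|\nabla p\|_\infty+\|f\|_\infty\le\bar\eps .$$
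Assume either that $|K|=0$, or that $g\le1-\delta$ and $\|\nabla g\|_\infty\le\bar\eps$. Then $u=|v|$ in $B_{1/2}$, where
$$\|v\|_{C^{1,\alpha}(B_{1/2})}\le C,\qquad \partial_nv\ge\tfrac12,\qquad \Delta_{p(x)}v=f\sgn v .$$
In particular $F(u)$ is a $C^{1,\alpha}$ graph in $B_{1/2}$.
\end{thm}

We do not assume that $\{u=0\}$ disconnects the ball, and $\bar\eps$ does not depend on the Lipschitz constant of $u$. The restriction on $K$ and $g$ is necessary. For $g\equiv1$ the functions $(|x_n|-\eps)^+$ are counterexamples. For constant $g>1$ and $p=2$ so are the rescaled periodic solutions of \cite{BSS}; see \cite[Section 3.1]{KW}.

Our main result requires no flatness. We set
$$\mu=\Delta_{p(x)}u-f\chi_{\{u>0\}},\qquad \theta(x)=\lim_{r\to0}\|\nabla u\|_{L^\infty(B_r(x))},\qquad \hK=\supp(\chi_K\,dx).$$
The \emph{flux} $\mu$ is a nonnegative measure on $F(u)$, and $K$ has locally finite perimeter (Lemma \ref{perimeter}). We write $\partial^*K$ for its reduced boundary. There are two kinds of regular points of $F(u)$.
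\begin{itemize}
\item $R_1$ is the set of points near which $F(u)$ is a $C^{1,\alpha}$ hypersurface, for some $\alpha>0$, with $\Omega^+(u)$ on one side and $K$ (up to a null set) on the other, $u$ is $C^{1,\alpha}$ up to $F(u)$, and $|\nabla u|=g$ on $F(u)$.
\item $R_2$ is the set of points near which $u=|v|$, with $v\in C^{1,\alpha}$, $\nabla v\neq0$ and $\Delta_{p(x)}v=f\sgn v$.
\end{itemize}

\begin{thm}[Structure of the free boundary]\label{main2}
Let $(u,K)$ be any variational solution in $\Omega$. Then:
\begin{enumerate}
\item[(i)] $\theta\le g$ on $\hK$, and $\theta$ is locally H\"older continuous in $\Omega\setminus\hK$.
\item[(ii)] $R_1=\partial^*K$ and $R_2=\{u=0,\ \theta>0\}\setminus\hK$.
\item[(iii)] If $\Sigma_0$ is the set of points of $\hK$ at which $K$ has density zero, then
$$\mu=g^{p-1}\,\HH|_{R_1}+2\theta^{p-1}\,\HH|_{R_2}+\mu|_{\Sigma_0}.$$
\item[(iv)] $R_1\cup R_2$ is relatively open and dense in $\supp\mu$. If $f\le0$, then $\supp\mu=F(u)$.
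\end{enumerate}
\end{thm}

\begin{cor}\label{corflame}
Let $u^\eps$ solve \eqref{flame}, with $p_{\min}\le p_\eps\le p_{\max}$ and with $u^\eps$, $f^\eps$, $\nabla p_\eps$ uniformly bounded. Suppose that, along a sequence $\eps\to0$, we have $u^\eps\to u$ and $p_\eps\to p$ locally uniformly, and $f^\eps\to f$ weakly$^*$. Then there is $K$ such that $(u,K)$ is a variational solution with $\lambda\equiv\int\beta$. Hence Theorem \ref{main2} applies to $u$.
\end{cor}

Part (iv) is the analogue for \eqref{energy} of Allard's theorem that a stationary integral varifold is regular on an open dense set \cite{A}. To our knowledge both theorems are new for every constant $p\ne2$, even when $f\equiv0$. With $K=\emptyset$ they also apply to sums of segregated Lipschitz densities that are stationary under domain variations, which is the setting of \cite{TT} when $p=2$.

Two questions are not settled here. First, we do not describe $\mu$ on $\Sigma_0$, a nowhere dense subset of $\supp\mu$. For the Laplacian this part is rectifiable by \cite{KW}. Second, although the degenerate set $\{u=\theta=0\}\setminus\hK$ carries no flux, we do not estimate its dimension. Such an estimate would include one for the set $\{v=|\nabla v|=0\}$ of an arbitrary $p$-harmonic function $v$.

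Let us describe the proof. The difficulty in Theorem \ref{main1} is that the zero set could have holes at arbitrarily small scales, in which case $u$ would not be the modulus of a solution. We first suppose that $|\nabla u|\le1$. Since the stress tensor is even in $\nabla u$, stationarity gives an elliptic equation for a signed Lipschitz approximation of $u$, with errors supported on the balls where $u$ is not flat. A blow-up at a suitably chosen such ball yields an entire solution whose excess decays at a power rate at infinity. Conservation of the normal stress shows that the excess cannot concentrate near the zero set. This improves the rate again and again, until the excess vanishes. Next we prove that $u$ is two-sided flat wherever $|\nabla u|$ is almost maximal. This removes the gradient hypothesis and leads to Theorem \ref{main2}.

Several ingredients are classical. Lipschitz approximation comes from \cite{A}. The alternative in Proposition \ref{alternative} is modeled on the $C^{1,\alpha}$ theory of degenerate equations \cite{DB}. Blowing up at points of almost maximal gradient is a standard device in the theory initiated in \cite{AC}; see \cite{B} for a recent use. The perimeter bound follows \cite{W,KW}, and the treatment of one-sided points adapts the scheme of \cite{D,FL1}.

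The paper is organized as follows. Section \ref{s2} contains definitions and preliminaries, and Section \ref{s3} some auxiliary lemmas. In Section \ref{s4} we prove a Liouville theorem, and in Section \ref{s5} we prove Theorem \ref{main1}. Section \ref{s6} studies $\theta$, and Section \ref{s7} the one-sided points. Theorem \ref{main2} is proved in Section \ref{s8}, and Corollary \ref{corflame} in the Appendix.

\section{Basic definitions, notation and preliminaries}\label{s2}

\noindent{\it Notation.} We write $x=(x',x_n)$ and $Z=\{u=0\}$. A constant is \emph{universal} if it depends only on $n,p_{\min},p_{\max}$ and on a fixed $\delta\in(0,1)$. We put
$$T_p(\xi)=|\xi|^{p-2}\xi\otimes\xi-\frac{|\xi|^p}{p}I,\qquad e_p(\xi)=\frac{\partial}{\partial p}\frac{|\xi|^p}{p}.$$
For constant $p$ let $A_0=I+(p-2)e_n\otimes e_n$, $\mathcal L=\dv(A_0\nabla\,\cdot)$ and $a(\xi)=T_p(e_n+\xi)e_n$. Direct differentiation gives
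\begin{equation}\label{lin}
|Da(\xi)-A_0|\le C|\xi|\qquad\text{for }|\xi|\le1/4 .
\end{equation}

\begin{defn}\label{defsol}
Let $u\ge0$ be locally Lipschitz in $\Omega$ and let $K\subset\{u=0\}$ be a Borel set. The pair $(u,K)$ is a \emph{variational solution} if $\Delta_{p(x)}u=f$ weakly in $\Omega^+(u)$ and, for all $X\in C^1_c(\Omega;\R^n)$,
\begin{equation}\label{stat}
\int\big(T_{p}(\nabla u)+\lambda\chi_KI\big):DX=\int\big(e_p(\nabla u)\nabla p-\chi_K\nabla\lambda-f\nabla u\big)\cdot X .
\end{equation}
\end{defn}

Identity \eqref{stat} says that \eqref{energy} is stationary under domain variations. It extends to Lipschitz $X$ with compact support. For $p\equiv2$, $f\equiv0$, $g\equiv1$ this is the class of \cite{KW}.

We use the interior estimate of \cite[Theorem 1.1]{Fa}: bounded weak solutions with Lipschitz exponent and bounded right hand side are locally $C^{1,\alpha}$, with bounds depending only on these data. In particular, if $|\nabla u|$, $|\nabla p|$, $|\Delta_{p(x)}u|\le1$ in $B_1$, then
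\begin{equation}\label{interior}
[\nabla u]_{C^{\alpha_0}(B_{3/4})}\le C,\qquad
\|\nabla u-\nabla\ell\|_{L^\infty(B_{1/4})}\le C\|u-\ell\|_{L^\infty(B_{1/2})}^{\alpha_0/(1+\alpha_0)}
\end{equation}
for every affine $\ell$ with $|\nabla\ell|\le1$. Here $\alpha_0$ and $C$ are universal, and the second bound follows from the first by interpolation.

\begin{lem}\label{conv}
Let $u_k\ge0$ and $p_k$ be uniformly Lipschitz, and let $u_k\to u$ locally uniformly. Suppose that $\Delta_{p_k(x)}u_k\ge-C$ in $\{u_k>0\}$ and $\Delta_{p_k(x)}u_k\le C$ in $\{u_k>t_k\}$, where $t_k\to0$. Then $\nabla u_k\to\nabla u$ in $L^q_{\rm loc}$ for every $q<\infty$.
\end{lem}

\begin{proof}
In $\{u>0\}$ the gradients converge locally uniformly, by the interior estimate. Testing with $\zeta\min(u_k,t)$, where $\zeta\ge0$ is a cutoff, gives $\int_{\{u_k<t\}}\zeta|\nabla u_k|^{p_k}\le Ct$. As $t>0$ is arbitrary, $\nabla u_k\to0$ locally in measure on $\{u=0\}$, and there $\nabla u=0$ a.e.
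\end{proof}

Most of our analysis takes place in the following normalized class.

\begin{defn}
A function $u\ge0$ on an open set $U$ belongs to $\V(\eps,U)$ if $|\nabla u|\le1$ and there are an exponent $p$, with values in $[p_{\min},p_{\max}]$, and a measurable function $\kappa$ such that
\begin{gather*}
|\nabla p|\le\eps,\qquad |\Delta_{p(x)}u|\le\eps\ \text{ in }\{u>0\},\qquad 0\le\kappa\le(1-\delta)(1-1/p)\chi_Z,\\
|\dv S|\le\eps\ \text{ in }U,\qquad\text{where } S=T_p(\nabla u)+\kappa I .
\end{gather*}
\end{defn}

The class is invariant under rigid motions, and the rescaling $u(r\,\cdot)/r$ replaces $\eps$ by $r\eps$. Suppose that $u_k\in\V(\eps_k,U)$, $\eps_k\to0$, and $u_k$ is locally bounded. By Lemma \ref{conv}, a subsequence converges locally uniformly and in $W^{1,2}_{\rm loc}$ to some $u\in\V(0,U)$, with $\kappa$ a weak$^*$ limit of the $\kappa_k$. We refer to this as \emph{compactness}.

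\begin{lem}\label{scaling}
Let $(u,K)$ be a variational solution in $B_r(x_0)$ with $|\nabla u|\le M$. Suppose that $|K\cap B_r(x_0)|=0$, or that $g\le(1-\delta)M$ in $B_r(x_0)$. Then $\tilde u=u(x_0+r\,\cdot)/(Mr)$ belongs to $\V(\eps(r,M),B_1)$, where
$$\eps(r,M)=Cr\big(\|\nabla p\|_\infty+\|f\|_\infty+\|\chi_K\nabla\lambda\|_\infty\big)\big(1+|\log M|+M^{-p_{\max}}\big).$$
\end{lem}

\begin{proof}
Let $\tilde p=p(x_0+r\,\cdot)$ and $\kappa=M^{-\tilde p}(\lambda\chi_K)(x_0+r\,\cdot)$. The bound on $\kappa$ is clear. The two equations become
$$\dv\big(M^{\tilde p-1}|\nabla\tilde u|^{\tilde p-2}\nabla\tilde u\big)=rf\ \text{ in }\{\tilde u>0\},\qquad \dv(M^{\tilde p}S)=-rE,$$
where $E$ is the field on the right of \eqref{stat}. Now use $\nabla M^{\tilde p}=M^{\tilde p}\log M\,\nabla\tilde p$ and $|e_p(\nabla u)|\le CM^p(1+|\log M|)$.
\end{proof}

Let $D=\supp(\chi_{\Omega\setminus K}\,dx)$. This relatively closed set contains $\Omega^+(u)$.

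\begin{lem}\label{perimeter}
Let $(u,K)$ be a variational solution. Then $\mu$ is a nonnegative measure supported in $F(u)$. Locally in $\Omega$, and for small $r$,
$$\mu(B_r(x))\le Cr^{n-1},\qquad |D\chi_K|\le C\mu,\qquad |B_r(x)\setminus K|\ge cr^n\ \text{ if }x\in D .$$
\end{lem}

\begin{proof}
Let $\phi_t=\min(u/t,1)$. Testing the equation with $\zeta\phi_t$ shows that $\mu$ is the weak limit of $t^{-1}|\nabla u|^p\chi_{\{u<t\}}$ as $t\to0$. So $\mu\ge0$, and the first bound holds because $\nabla u$ is locally bounded. Next we use $(1-\phi_t)X$ in \eqref{stat}. Since $\nabla u=0$ a.e.\ on $Z$, we get
$$\Big|\int_K\dv(\lambda X)\Big|=\lim_{t\to0}\Big|\int T_p(\nabla u)\nabla\phi_t\cdot X\Big|\le C\int|X|\,d\mu ,$$
which is the second bound. Finally let $h(s)=|B_s(x)\setminus K|$. For a.e.\ $s$ the divergence theorem gives $\mu(B_s(x))\le C(h'(s)+h(s))$. By the isoperimetric inequality, $h^{1-1/n}\le C(h'+h)$. For small $s$ the last term can be absorbed. If $x\in D$ then $h>0$, so $(h^{1/n})'\ge c$.
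\end{proof}

\section{Auxiliary results}\label{s3}

We measure the distance of $u$ from the functions $|x_n-c|$ in two ways:
$$d=\min\{|\nabla u-e_n|,|\nabla u+e_n|\},\qquad b(z,r)=\sup_{B_r(z)}\big|u-|x_n-z_n|\big|\quad(z\in Z).$$

\begin{lem}\label{flat}
For every $\eta>0$ there is $c(\eta)>0$ such that, if $u\in\V(0,B_r(z))$, $u(z)=0$ and $\fint_{B_r(z)}d^2\le c(\eta)$, then $b(z,r)\le\eta r$.
\end{lem}

\begin{proof}
By compactness it suffices to show that $u=|x_n|$ if $u\in\V(0,B_1)$, $u(0)=0$ and $d=0$ a.e. In that case $u=\phi(x_n)$ with $|\phi'|=1$ a.e. Since $\phi$ is $C^1$ where it is positive, it is strictly monotone on each component of $\{\phi>0\}$. So $\phi$ cannot have two zeros, and $\phi(t)=|t|$.
\end{proof}

The next lemma uses in an essential way that the bound on $|\nabla u|$ equals the slope of the model $|x_n|$.

\begin{lem}\label{slice}
Let $u\in\V(0,U)$ and $P=1-1/p-S_{nn}$. Then $cd^2\le P\le Cd$ a.e. In any vertical cylinder contained in $U$, and for any cutoff $\zeta(x')$ on its base,
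\begin{equation}\label{slice1}
\Big|\frac{d}{dt}\int P(x',t)\zeta\,dx'\Big|\le\int d(x',t)|\nabla\zeta|\,dx'
\end{equation}
in the sense of distributions. Consequently, if $B_{3R}\subset U$ and $0<H\le R$,
\begin{equation}\label{slice2}
\int_{B_R\cap\{|x_n|<H\}}d^2\le C\,\frac HR\int_{B_{3R}}d .
\end{equation}
\end{lem}

\begin{proof}
Almost everywhere on $Z$ we have $d=1$ and $\delta(1-1/p)\le P\le1$. Outside $Z$ put $\xi=\nabla u$. Since $|\xi_n|\le|\xi|\le1$,
$$S_{nn}=|\xi|^{p-2}\xi_n^2-\frac{|\xi|^p}p\le\Big(1-\frac1p\Big)|\xi|^{p-1}|\xi_n|\le\Big(1-\frac1p\Big)|\xi_n|,$$
while $d^2=|\xi|^2+1-2|\xi_n|\le2(1-|\xi_n|)$. This gives $P\ge cd^2$. The upper bound holds because $P$ is a bounded function of $\xi$ which is smooth near $\pm e_n$ and vanishes there.

The equation $\dv(Se_n)=0$ reads $\partial_nP=\sum_{i<n}\partial_iS_{in}$, and $|(S_{in})_{i<n}|\le|\xi'|\le d$. This is \eqref{slice1}. Take $\zeta=1$ for $|x'|\le R$, supported in $|x'|<2R$. For a.e.\ $|t|<R$, \eqref{slice1} gives
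$$\int P(x',t)\zeta\,dx'\le\frac CR\int_{B_{3R}}(P+d).$$
Integrating over $|t|<H$ we obtain \eqref{slice2}.
\end{proof}

We need a standard perturbation estimate. For a function $V$ let
$$\Phi(r)=\Big(\fint_{B_r}\big|\nabla V-(\nabla V)_{B_r}\big|^2\Big)^{1/2},$$
where $(\cdot)_{B_r}$ denotes the mean value.

\begin{lem}\label{camp}
There are universal $\tau,\omega\in(0,1/4]$ such that, if $|\nabla V|\le\omega$ and $|\dv(a(\nabla V)+\mathcal E)|\le\eps$ in $B_r$, then
$$\Phi(\tau r)\le\frac12\Phi(r)+C\Big(\fint_{B_r}|\mathcal E|^2\Big)^{1/2}+C\eps r .$$
\end{lem}

\begin{proof}
Let $\mathcal LW=0$ in $B_r$ with $W=V$ on $\partial B_r$, and let $\xi=(\nabla V)_{B_r}$. By \eqref{lin},
$$|a(\nabla V)-a(\xi)-A_0(\nabla V-\xi)|\le C\omega|\nabla V-\xi|.$$
Put $\sigma=(\fint_{B_r}|\mathcal E|^2)^{1/2}+\eps r$. Testing with $V-W$ gives $(\fint_{B_r}|\nabla(V-W)|^2)^{1/2}\le C(\omega\Phi(r)+\sigma)$. The interior estimates for $W$ then yield
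$$\Phi(\tau r)\le C(\tau+\omega\tau^{-n/2})\Phi(r)+C\tau^{-n/2}\sigma .$$
We choose first $\tau$ and then $\omega$.
\end{proof}

From now on $\tau$ and $\omega$ are fixed. A ball $B_r(z)$ contained in the domain of $u$ is called \emph{bad} if $z\in Z$ and $b(z,r)>\eta r$, where $\eta$ is the constant of the next lemma. We denote by $\Bad$ the union of all bad balls. Outside $\Bad$ a sign can be attached to $u$.

\begin{lem}\label{sign}
There is a universal $\eta\in(0,1/100)$ with the following property. Let $u\in\V(1,B_{25})$, $u(0)=0$ and $G=B_1\setminus\Bad$. Define
$$V=u\sgn(\partial_nu)-x_n\ \text{ on }G\setminus Z,\qquad V=-x_n\ \text{ on }G\cap Z .$$
Then $V$ is $\omega$-Lipschitz on $G$, and $u=|x_n+V|$ on $G$. Any $\omega$-Lipschitz extension of $V$ satisfies
\begin{equation}\label{good}
d=|\nabla V|,\qquad S=T_p(e_n+\nabla V)\qquad\text{a.e.\ on }G .
\end{equation}
\end{lem}

\begin{proof}
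For $x\in G$ let $t(x)=\dist(x,Z)<1$ and let $z(x)$ be a nearest point of $Z$. Suppose $t=t(x)>0$ and write $z=z(x)$. The ball $B_{2t}(z)$ contains $x$, so it is not bad. Hence $|u(y)-|y_n-z_n||\le2\eta t$ in $B_t(x)$, where $u$ is positive. We apply \eqref{interior} in $B_t(x)$. If $\eta$ is small, the first bound there prevents the plane $\{y_n=z_n\}$ from meeting $B_{t/2}(x)$. The second gives
\begin{equation}\label{local}
|\nabla u-\sgn(x_n-z_n)e_n|\le\omega\quad\text{in }B_{t/4}(x).
\end{equation}
It follows that $u(x)=|x_n+V(x)|$ and $|V(x)+z_n(x)|\le2\eta t(x)$. Both statements also hold when $t(x)=0$.

Let $x,y\in G$ and $r=|x-y|>0$. If $4r<\max\{t(x),t(y)\}$, then $|V(x)-V(y)|\le\omega r$ by \eqref{local}. Otherwise $B_{10r}(z(x))$ contains both $x$ and $z(y)$. It is not bad, so $|z_n(x)-z_n(y)|\le10\eta r$. Thus $|V(x)-V(y)|\le26\eta r\le\omega r$ for small $\eta$.

The set $G\cap Z$ lies in the Lipschitz graph $\{x_n+V=0\}$, so it is null. Near a point of $G\setminus Z$ the sign of $\partial_nu$ is constant. Hence $\nabla u=\pm(e_n+\nabla V)$ and $\kappa=0$ a.e.\ on $G$. Since $T_p$ is even, \eqref{good} follows.
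\end{proof}

\section{A Liouville theorem}\label{s4}

\begin{thm}\label{liouville}
Let $u\in\V(0,\R^n)$ and $Q(R)=\fint_{B_R}d^2$. If $Q(R)\le CR^{-s_0}$ for some $s_0>0$ and all $R\ge1$, then $u=|x_n-c|$ for some $c\in\R$.
\end{thm}

\begin{proof}
In this proof constants may depend on $u$, and $R\ge1$. We may assume $s_0\le1$. A positive entire $p$-harmonic function is constant and has $d\equiv1$. So $Z\neq\emptyset$, and after a translation $u(0)=0$.

\smallskip
{\it Step 1: Height bound.} By Lemma \ref{flat}, every bad ball $B_r(z)$ satisfies $r^n\le C\int_{B_r(z)}d^2$. If it meets $B_R$, then $r^n\le C(R+2r)^{n-s_0}$, so $r\le CR$. Vitali's covering lemma gives $|\Bad\cap B_R|\le C\int_{B_{CR}}d^2$. Lemma \ref{sign}, applied at all large scales, provides an $\omega$-Lipschitz function $V$ on $\R^n$ for which \eqref{good} holds with $G=\R^n\setminus\Bad$. Therefore
\begin{equation}\label{L1}
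\fint_{B_R}\big(\chi_\Bad+|\nabla V|^2\big)\le CQ(CR).
\end{equation}
By Poincar\'e's inequality, $\fint_{B_R}|V-(V)_{B_R}|^2\le CR^{2-s_0}$. Since $V$ is Lipschitz, it follows that $|V|\le CR^{1-2\gamma}$ in $B_R$, where $2\gamma=s_0/(n+2)$. The Lipschitz function $u-|x_n+V|$ vanishes on $G$, and by \eqref{L1} every point of $B_R$ is within distance $CR^{1-s_0/n}$ of $G$. Thus
$$\big|u-|x_n|\big|\le CR^{1-2\gamma}\quad\text{in }B_R .$$

\smallskip
{\it Step 2: Gain of a power.} Let $H=R^{1-\gamma}$ with $R$ large. If $x\in B_R$ and $|x_n|\ge H$, then in $B_{H/2}(x)$ the function $u$ is positive and within $CR^{-\gamma}H$ of $\pm x_n$. By \eqref{interior}, $d(x)\le CR^{-\gamma'}$ with $\gamma'=\gamma\alpha_0/(1+\alpha_0)$. In the remaining strip we use \eqref{slice2}. Altogether,
\begin{equation}\label{L2}
Q(R)\le CR^{-\gamma'}\fint_{B_{3R}}d .
\end{equation}

\smallskip
{\it Step 3: Linear estimate.} We claim that if $Q(R)\le CR^{-s}$ for some $s\in(0,n]$, then
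\begin{equation}\label{L3}
\fint_{B_R}d\le C_qR^{-s/q}\qquad\text{for every }q>1 .
\end{equation}
Let $Y=A_0\nabla V+a(0)-Se_n$. Then $\mathcal LV=\dv Y$. By \eqref{lin} and \eqref{good}, $|Y|\le C(\chi_\Bad+|\nabla V|^2)$. So $Y$ is bounded, and $\fint_{B_R}|Y|\le CR^{-s}$ by \eqref{L1}.

Let $\mathcal T=\nabla\mathcal L^{-1}\dv$ be the Calder\'on--Zygmund operator with multiplier $\xi\otimes\xi/(A_0\xi\cdot\xi)$. Its $L^q$ bound and the decay of its kernel give
$$\fint_{B_R}|\mathcal T(Y\chi_{B_{2R}})|\le C_qR^{-s/q},\qquad
\sup_{B_R}|\mathcal T(Y\chi_{\R^n\setminus B_{2R}})|\le C\sum_{j\ge1}(2^jR)^{-s}.$$
In particular $\mathcal TY$ is well defined. The field $\nabla V-\mathcal TY$ is curl free and $\dv A_0(\nabla V-\mathcal TY)=0$, so its components are $\mathcal L$-harmonic. The mean of its modulus over $B_R$ tends to zero, so it vanishes. Hence $\fint_{B_R}|\nabla V|\le C_qR^{-s/q}$. Since $d\le|\nabla V|+2\chi_\Bad$, we obtain \eqref{L3}.

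\smallskip
{\it Step 4: Iteration.} Fix $q>1$ with $n(1-1/q)\le\gamma'/2$. By \eqref{L2} and \eqref{L3}, a decay exponent $s\le n$ for $Q$ improves to $s+\gamma'/2$. After finitely many steps the exponent exceeds $n$, and then $\int_{\R^n}d^2=0$. Lemma \ref{flat} gives $u=|x_n|$.
\end{proof}

\section{Regularity of two-sided flat solutions}\label{s5}

In this section $\ell$ denotes an affine function with $|\nabla\ell|=1$. We first treat the normalized class.

\begin{prop}\label{epsreg}
There is a universal $\eps_0\in(0,1)$ such that, if $u\in\V(\eps,B_1)$ with $\eps\le\eps_0$ and $|u-|\ell||\le\eps_0$ in $B_1$, then $u=|v|$ in $B_{1/2}$, where
$$|\nabla v-\nabla\ell|\le\tfrac14,\qquad [\nabla v]_{C^\alpha(B_{1/2})}\le C,\qquad|\Delta_{p(x)}v|\le\eps .$$
The constants $\alpha$ and $C$ are universal.
\end{prop}

\begin{proof}
We first prove the following.

\smallskip\noindent
{\bf Claim.} If $\eps$ is small, $u\in\V(\eps,B_1)$ and $|u-|x_n||\le\eps$, then no bad ball is centered in $B_{1/2}$.

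\smallskip
Suppose that this fails along a sequence $\eps\to0$. We omit the index of the sequence.

\smallskip
{\it Step 1: Choice of a bad ball.} For $z\in Z$ let $\rho(z)$ be the supremum of the radii of the bad balls centered at $z$, or $0$ if there are none. Since $b(z,r)\le2\eps$, we have $\rho\le\rho^*:=2\eps/\eta$. We start from $z\in B_{1/2}$ with $\rho(z)>0$. As long as there is $\tilde z\in Z$ with $\rho(\tilde z)>\max\{2\rho(z),|\tilde z-z|^2\}$, we replace $z$ by $\tilde z$. Each move at least doubles $\rho$. So the process stops, and the total displacement is at most $C\sqrt{\rho^*}$. We obtain $z_0\in Z\cap B_{5/8}$ with $\rho_0=\rho(z_0)>0$ and
\begin{equation}\label{pick}
\rho(z)\le\max\{2\rho_0,|z-z_0|^2\}\qquad\text{for all }z\in Z .
\end{equation}

\smallskip
{\it Step 2: The bad set is thin.} Let $r_0=1/100$ and $\rho_0\le r\le r_0$. Let $Z_r$ be the set of centers of the bad balls that meet $B_r(z_0)$. By \eqref{pick}, every $z\in Z_r$ satisfies
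$$|z-z_0|\le3r,\qquad \rho(z)\le s:=2\rho_0+\min\{9r^2,\rho^*\}\le3r .$$
For $z,y\in Z_r$ the ball with center $z$ and radius $2|z-y|+2s$ is not bad. Hence $|z_n-y_n|\le2\eta(|z-y|+s)$, and so $|z_n-y_n|\le|z'-y'|+s$. Thus $Z_r$ is covered by $C(r/s)^{n-1}$ balls of radius $Cs$, and
\begin{equation}\label{thin}
\frac{|\Bad\cap B_r(z_0)|}{r^n}\le C\Big(\frac{\rho_0}r+\min\Big\{r,\frac{\rho^*}r\Big\}\Big).
\end{equation}

\smallskip
{\it Step 3: Decay of the excess.} Lemma \ref{sign}, rescaled, gives an $\omega$-Lipschitz function $V$ for which \eqref{good} holds on $B_{r_0}(z_0)\setminus\Bad$. We define $a$ with the exponent $p(z_0)$ and set $\mathcal E=Se_n-a(\nabla V)$. Then
$$|\dv(a(\nabla V)+\mathcal E)|\le\eps,\qquad|\mathcal E|\le C\chi_\Bad+C\eps|x-z_0|.$$
By compactness $d\to0$ in $L^2(B_{3/4})$. Together with \eqref{thin}, this gives $\fint_{B_{r_0}(z_0)}|\nabla V|^2=o(1)$. We apply Lemma \ref{camp} with center $z_0$ at the radii $r_j=\tau^jr_0$, and sum using \eqref{thin}. For $r_J\ge\rho_0$ we get
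$$\sum_{j\le J}\Phi(r_j)\le2\Phi(r_0)+C\Big(\Big(\frac{\rho_0}{r_J}\Big)^{1/2}+(\rho^*)^{1/4}+\eps\Big).$$
The means of $\nabla V$ over consecutive balls differ by at most $C\Phi(r_j)$. Using \eqref{good} and \eqref{thin} once more, we conclude that
\begin{equation}\label{crude}
\fint_{B_r(z_0)}d^2\le C\frac{\rho_0}r+o(1),\qquad\text{uniformly for }\rho_0\le r\le r_0 .
\end{equation}

\smallskip
{\it Step 4: Blow-up.} Since $\rho_0\to0$, a subsequence of $u(z_0+\rho_0\,\cdot)/\rho_0$ converges to some $u_\infty\in\V(0,\R^n)$ with $u_\infty(0)=0$. By \eqref{crude} its excess satisfies $Q(R)\le C/R$. Theorem \ref{liouville} gives $u_\infty=|x_n|$. But each rescaled function has a bad ball centered at $0$ with radius in $(1/2,1]$. This contradicts the uniform convergence and proves the Claim.

\smallskip
{\it Step 5: Conclusion.} Let $u$ be as in the Claim, with $\eps$ small. Then $\Bad\cap B_{1/4}=\emptyset$. Also $Z$ meets $B_{r_0/4}$, since otherwise \eqref{interior} would contradict $|u-|x_n||\le\eps$. By Lemma \ref{sign}, $u=|v|$ in $B_{3r_0/4}$, where $v=x_n+V$ and $|\nabla V|\le\omega$. Lemma \ref{camp} now applies at every center in $B_{r_0/2}$ with $|\mathcal E|\le C\eps r$. It gives $\Phi(r)\le Cr^\alpha$, so $\nabla v\in C^\alpha(B_{r_0/2})$ by Campanato's criterion.

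For general $\ell$ we rotate so that $\ell=x_n-c$, and we set $v=u\sgn(\partial_nu)$, with $v=0$ on $Z$. Near $\{\ell=0\}$ we apply what we have proved in the balls $B_{1/4}(y)$, $y\in B_{3/4}\cap\{\ell=0\}$. Away from $\{\ell=0\}$ we use \eqref{interior}. This gives the bounds on $\nabla v$. Finally, $|\Delta_{p(x)}v|\le\eps$ outside the $C^1$ hypersurface $\{v=0\}$, and hence across it, because $\nabla v$ is continuous.
\end{proof}

Next we show that an almost maximal gradient forces flatness. We use the following fact, for constant $p$:
\begin{equation}\label{smp}
\begin{gathered}
\text{a $p$-harmonic function $v$ in a connected open set is affine}\\
\text{if $|\nabla v|$ attains a positive maximum.}
\end{gathered}
\end{equation}
Indeed, let $\xi$ be the gradient at a maximum point. Near any point where $\nabla v=\xi$, the function $v$ is smooth and $\xi\cdot\nabla v$ solves a linear elliptic equation. By the strong maximum principle, the closed set $\{\nabla v=\xi\}$ is also open.

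\begin{lem}\label{maxgrad}
There is a universal $c_0\in(0,\eps_0)$ such that, if $u\in\V(c_0,B_1)$, $u(0)>0$ and $|\nabla u(0)|\ge1-c_0$, then $|u-|\ell||\le\eps_0$ in $B_1$ for some $\ell$.
\end{lem}

\begin{proof}
Suppose that $u_k$ are counterexamples with $c_0=1/k$. The function
$$\beta_k(r)=\inf_\ell\ r^{-1}\sup_{B_r}\big|u_k-|\ell|\big|$$
is continuous, $\beta_k(1)\ge\eps_0$, and $\limsup_{r\to0}\beta_k(r)\le1/k$. After a rescaling we may therefore assume that $\beta_k(1)=\eps_0/2$. If $u_k(0)>4$ we subtract $u_k(0)-4$, which affects neither the hypotheses nor $\beta_k(1)$. Then a subsequence converges uniformly to some $u\in\V(0,B_1)$. We will reach a contradiction by showing that $u=|\ell|$ in $B_1$ for some $\ell$.

By Proposition \ref{epsreg}, $u_k=|v_k|$ in $B_{1/2}$, and a subsequence of $v_k$ converges in $C^1$ to a $p$-harmonic function $v$ with $|\nabla v|\le1=|\nabla v(0)|$. By \eqref{smp}, $u=|\ell|$ in $B_{1/2}$. We may assume that $\ell=x_n-c$ with $\ell(0)\ge0$. By \eqref{smp} again, $u=\ell$ in the component of $\{u>0\}$ containing $B_{1/2}\cap\{\ell>0\}$. This component is then open and closed in $B_1\cap\{\ell>0\}$. So $u=\ell$ in $B_1\cap\{\ell>0\}$.

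It remains to consider the case in which the plane $\{\ell=0\}$ meets $B_1$. Take a small cylinder around a point of this plane, and a cutoff $\zeta\ge0$ equal to one on a smaller disk. Since $P=0$ above the plane, Lemma \ref{slice} gives
$$\int_{\{|\ell|<t\}}\zeta d^2\le Ct^2\qquad\text{for small }t .$$
The smaller disk contains the centers of $ct^{1-n}$ disjoint balls of radius $t$. On one of these balls $\fint d^2\le Ct$. For small $t$, Lemma \ref{flat} and Proposition \ref{epsreg} show that $u=|\tilde v|$ near its center, with $\tilde v$ a $p$-harmonic function. Above the plane $|\nabla\tilde v|=1$, so $\tilde v=\pm\ell$ by \eqref{smp}. Thus $u=-\ell$ in an open subset of $\{\ell<0\}$. As before, $u=-\ell$ in all of $B_1\cap\{\ell<0\}$.
\end{proof}

\begin{prop}\label{alternative}
Under the hypotheses of Lemma \ref{scaling}, assume that $\eps(r,M)\le c_0$. Then one of the following holds in $B_{r/8}(x_0)$:
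\begin{enumerate}
\item[(a)] $\theta\le(1-c_0)M$;
\item[(b)] $u=|v|$, where $|\nabla v-Me|\le M/4$ for a unit vector $e$, $[\nabla v]_{C^\alpha}\le CMr^{-\alpha}$, and $\Delta_{p(x)}v=f\sgn v$.
\end{enumerate}
\end{prop}

\begin{proof}
If (a) fails, there is $x_1\in B_{r/8}(x_0)$ with $u(x_1)>0$ and $|\nabla u(x_1)|>(1-c_0)M$. We apply Lemma \ref{scaling}, Lemma \ref{maxgrad} and Proposition \ref{epsreg} in $B_{r/2}(x_1)$. This gives $v$ and its bounds in $B_{r/4}(x_1)\supset B_{r/8}(x_0)$. The equation holds outside $\{v=0\}$, and hence across it.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Let $u_k$ satisfy the hypotheses with $\bar\eps=1/k$. It suffices to show that
\begin{equation}\label{sharp}
\limsup_{k\to\infty}\ \sup_{B_{3/4}}\theta_k\le1 .
\end{equation}
Indeed, for large $k$ we can then apply Lemma \ref{scaling}, with $M=\max\{1,\sup_{B_{3/4}}\theta_k\}$, and Proposition \ref{epsreg} in each ball $B_{1/4}(y)$, $y\in B_{1/2}$. This gives the conclusion with $v=u_k\sgn(\partial_nu_k)$. Note that the condition on $K$ and $g$ in Lemma \ref{scaling} holds for every $M\ge1$, and that $\theta_k$ is upper semicontinuous.

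\smallskip
{\it Step 1: A uniform bound.} Let $N_k$ be the maximum of $(\frac{15}{16}-|x|)\theta_k(x)$ over $\overline B_{15/16}$, attained at $x_k$. Suppose that $N_k\to\infty$ along a subsequence, and put $r_k=64/\theta_k(x_k)$. In $B_{r_k}(x_k)$ we have
$$\theta_k\le M_k:=\frac{\theta_k(x_k)}{1-64/N_k},$$
and $\eps(r_k,M_k)\to0$. Alternative (a) fails at $x_k$, so (b) holds. Then $v$ varies by at least $\frac34M_k\cdot\frac{r_k}4\ge12$ along a diameter of $B_{r_k/8}(x_k)$. This contradicts $u_k\le2$. Hence $\theta_k\le C$ in $B_{7/8}$.

\smallskip
{\it Step 2: The sharp bound.} Suppose that $\sup_{B_{3/4}}\theta_k\ge1+2\sigma$ along a subsequence, with $\sigma>0$. Choose $s>0$ with $8^{-s}(1+2\sigma)\ge1+\sigma$, and let $x_k$ maximize $(\frac78-|x|)^s\theta_k(x)$ over $\overline B_{7/8}$. Then $\theta_k(x_k)\ge1+\sigma$, and by Step 1 the points $x_k$ stay away from $\partial B_{7/8}$. So there is $r>0$, independent of $k$, such that $\theta_k\le M_k:=\theta_k(x_k)/(1-c_0/2)$ in $B_r(x_k)$. Again (b) holds for large $k$. In the limit we find a $C^1$ function $v$ on a ball with $|v|=|x_n|$ and with $|\nabla v|\ge1+\sigma$ at the center. This is impossible, and \eqref{sharp} follows.
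\end{proof}

\section{The modulus of the gradient}\label{s6}

From now on $(u,K)$ is a fixed variational solution. Constants may depend on the data and on the local Lipschitz constant of $u$. Let
$$O=\{\theta>0\}\setminus\hK,\qquad m=\theta^{p-1}.$$

\begin{prop}\label{theta}
We have $\theta\le g$ on $\hK$. Near every point of $O$, $u=|v|$ with $v\in C^{1,\alpha}$, $\nabla v\ne0$ and $\Delta_{p(x)}v=f\sgn v$. Moreover, $\theta$ is locally H\"older continuous in $\Omega\setminus\hK$.
\end{prop}

\begin{proof}
Suppose that $x_0\in O$, or that $x_0\in\hK$ and $\theta(x_0)>g(x_0)$. In the second case choose $\delta$ with $g(x_0)<(1-\delta)\theta(x_0)$. Let $M=\|\nabla u\|_{L^\infty(B_r(x_0))}$. As $r\to0$ we have $M\to\theta(x_0)>0$ and $\eps(r,M)\to0$. So, for small $r$, Proposition \ref{alternative} applies and (a) fails at $x_0$. Hence (b) holds. In particular $Z$ is null near $x_0$, so $x_0\notin\hK$. This proves the first two assertions.

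For the third we take $\delta=1/2$, and we decrease $c_0$ so that $(1-c_0)^{-p_{\max}}\le4$. Let $x_0$ range in a compact subset of $\Omega\setminus\hK$, and let $M_0\ge1$ bound $|\nabla u|$ nearby. Put $M_j=(1-c_0)^jM_0$ and $r_j=8^{-j}R$. If $R$ is small, then $\eps(r_j,M_j)\le c_0$ for all $j$. We apply Proposition \ref{alternative} successively in the balls $B_{r_j}(x_0)$. As long as (a) occurs, $\theta\le M_j$ in $B_{r_j}(x_0)$. If (a) fails for the first time at step $j$, then (b) bounds the oscillation of $\theta$ in $B_r(x_0)$ by $CM_j(r/r_j)^\alpha$ for all $r\le r_{j+1}$. In either case the oscillation is bounded by a fixed power of $r$.
\end{proof}

The next lemma rests on a classical second order identity; compare \cite{CM}.

\begin{lem}\label{second}
We have $m\in W^{1,2}_{\rm loc}(O)$. There is a field $J\in L^2_{\rm loc}(O;\R^n)$ such that, for each $\Omega'\Subset\Omega$, the following hold in $O\cap\Omega'$:
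$$\dv J\ge c|\nabla m|^2-C,\qquad |J|\le Cm(|\nabla m|+1),\qquad J\cdot\nabla m\ge m\,(c|\nabla m|^2-C).$$
\end{lem}

\begin{proof}
Locally in $O$ write $u=|v|$. By \cite[Proposition 3.4]{FL1}, a weak solution with Lipschitz exponent, bounded right hand side, and gradient bounded away from $0$ and $\infty$ belongs to $W^{2,n}_{\rm loc}$. So $Y=|\nabla v|^{p-2}\nabla v\in W^{1,2}_{\rm loc}$, with $|Y|=m$ and $|\dv Y|\le\|f\|_\infty$. Set
$$J=(DY)Y-(\dv Y)Y .$$
This field does not depend on the sign of $v$, so it is defined in all of $O$. By mollification,
$$\dv J=\tr\big((DY)^2\big)-(\dv Y)^2 .$$
Let $\nu=\nabla v/|\nabla v|$, $A=I+(p-2)\nu\otimes\nu$ and $H=|\nabla v|^{p-2}D^2v$. Then
$$DY=AH+\log|\nabla v|\;Y\otimes\nabla p=AH+O(1),$$
with a bound that is uniform in $O\cap\Omega'$. Since $\tr((AH)^2)=|A^{1/2}HA^{1/2}|^2\ge c|H|^2$, we get $\dv J\ge c|DY|^2-C$, which gives the first inequality. Moreover $\nabla m=(DY)^T\nu=(p-1)H\nu+O(1)$. Hence $J=m\big(A\nabla m/(p-1)+O(1)\big)$, and the other two follow.
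\end{proof}

\begin{prop}\label{nomass}
In $\Omega\setminus\hK$ we have $\mu=2m\,\HH|_{O\cap Z}$.
\end{prop}

\begin{proof}
In $O$ the formula follows from Proposition \ref{theta} and the divergence theorem. Let $0\le\zeta\in C_c^\infty(\Omega\setminus\hK)$ and $\psi_t(s)=\min\{1,(s/t-1)^+\}$. Since $m$ is continuous in $\Omega\setminus\hK$, the function $\zeta\psi_t(m)$ has compact support in $O$.

We test the first inequality of Lemma \ref{second} with $\zeta^2\psi_t(m)$. Since $m\psi_t'(m)\le2$, we have $\psi_t'(m)J\cdot\nabla m\ge-C$. Young's inequality then gives $\int\zeta^2\psi_t(m)|\nabla m|^2\le C$, uniformly in $t$. So $\nabla m\in L^2(O\cap\Omega')$ for every $\Omega'\Subset\Omega\setminus\hK$.

Now we test the equation for $u$ in $O$ with $\zeta\psi_t(m)$. The term containing $\psi_t'$ is at most $2\int_{\{t<m<2t\}}\zeta|\nabla m|$, which tends to zero with $t$. Therefore
$$-\int|\nabla u|^{p-2}\nabla u\cdot\nabla\zeta=\int_Of\zeta+2\int_{O\cap Z}m\zeta\,d\HH .$$
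Since $|O\cap Z|=0$, restricting this identity of measures to $Z$ proves the claim.
\end{proof}

At one-sided points we will need a quantitative form of the bound $\theta\le g$.

\begin{lem}\label{decay}
Let $\Psi(r)=\sup_{B_r(x_0)}(m-g^{p-1})^+$. If $K$ occupies at least a quarter of $B_{r/2}(x_0)$, then $\Psi(r/4)\le(1-c_1)\Psi(r)+Cr$, where $c_1\in(0,1/2)$ and $C$ are locally uniform.
\end{lem}

\begin{proof}
Let $k_0=r+\sup_{B_r(x_0)}g^{p-1}$. The set $\{m\ge k_0\}$ is relatively closed in $B_r(x_0)$, and it is contained in $O$ by Proposition \ref{theta}. So $W=(m-k_0)^+$ is continuous, belongs to $W^{1,2}_{\rm loc}(B_r(x_0))$, and vanishes a.e.\ on $K$. Where $W>0$, the function $m$ lies between positive constants. Testing Lemma \ref{second} with $\zeta^2(W-k)^+$, for $k\ge0$ and a cutoff $0\le\zeta\le1$, we get
$$\int_{\{W>k\}}\zeta^2|\nabla W|^2\le C\int_{\{W>k\}}(W-k)^2|\nabla\zeta|^2+C\,|\{W>k\}\cap\supp\zeta| .$$
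De Giorgi's oscillation lemma \cite[Chapter 7]{G} states that a nonnegative function satisfying these inequalities, and vanishing on a quarter of $B_{r/2}$, obeys $\sup_{B_{r/4}}W\le(1-c_1)\sup_{B_r}W+Cr$. Since $|W-(m-g^{p-1})^+|\le Cr$, the lemma follows.
\end{proof}

\section{Improvement of flatness at one-sided points}\label{s7}

A variational solution need not be a viscosity solution of \eqref{fb}. For example, solutions of the obstacle problem are variational solutions with $K=\emptyset$. So we cannot quote \cite{FL1}. Instead we follow its scheme with the set $D$ in place of $\overline{\Omega^+(u)}$.

A \emph{blow-up} at $x_0\in Z$ is a limit $(u_0,K_0)$ of the pairs $\big(u(x_0+r\,\cdot)/r,\ (K-x_0)/r\big)$ along a sequence $r\to0$. The functions converge locally uniformly and the sets in $L^1_{\rm loc}$. By Lemmas \ref{conv} and \ref{perimeter}, blow-ups exist and are variational solutions with the constant data $p(x_0)$, $g(x_0)$ and $f=0$. By a diagonal argument, a blow-up of $(u_0,K_0)$ at the origin is again a blow-up of $(u,K)$ at $x_0$.

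\begin{lem}\label{half}
Let $x_0\in D\cap Z$. Suppose that some blow-up at $x_0$ satisfies $K_0\supset\{x_n<0\}$ a.e.\ and $u_0\le Lx_n^+$. Then $L\ge g(x_0)$, and $(g(x_0)x_n^+,\{x_n<0\})$ is a blow-up at $x_0$.
\end{lem}

\begin{proof}
By \cite[Lemma A.1]{DPS}, a nonnegative Lipschitz function in a half ball, which is $p$-harmonic where positive and vanishes on $\{x_n=0\}$, equals $lx_n+o(|x|)$ for some $l\ge0$. So a blow-up of $(u_0,K_0)$ has the form $(lx_n^+,K_1)$, with $l\le L$ and $K_1\supset\{x_n<0\}$. If $l=0$, then \eqref{stat} forces $K_1=\R^n$ a.e., which contradicts the density bound in Lemma \ref{perimeter}. So $l>0$ and $K_1=\{x_n<0\}$ a.e. Now \eqref{stat} gives $(1-1/p(x_0))\,l^{p(x_0)}=\lambda(x_0)$, that is, $l=g(x_0)$.
\end{proof}

We say that $\varphi\in C^2$ \emph{touches} $(u,D)$ at $x_0\in D$ if $\nabla\varphi(x_0)\neq0$, $u(x_0)=\varphi(x_0)$, and $u\le\varphi$ in $D$ near $x_0$. In that case $D\subset\{\varphi\ge0\}$ near $x_0$, and Lemma \ref{half} shows that
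\begin{equation}\label{visc}
|\nabla\varphi(x_0)|\ge g(x_0)\qquad\text{whenever $\varphi$ touches $(u,D)$ at }x_0\in D\cap Z .
\end{equation}
We say that $(u,D)$ is \emph{$\eps$-flat in $B_r$ in the direction $\nu$}, $|\nu|=1$, if
$$u\ge x\cdot\nu-\eps r\ \text{ in }B_r,\qquad u\le x\cdot\nu+\eps r\ \text{ in }D\cap B_r .$$

\begin{lem}[Improvement of flatness]\label{improve}
There are universal $\bar r\le1/4$ and $\eps_1>0$ such that the following holds for $\eps\le\eps_1$. Let $u\ge0$ be Lipschitz in $B_1$, let $D\supset\{u>0\}$ be relatively closed, and let $0\in D\cap Z$. Assume that
$$|\nabla p|\le\eps^2,\qquad|\nabla u|\le1+\eps^2,\qquad|\Delta_{p(x)}u|\le\eps^2\ \text{ in }\{u>0\},$$
and that \eqref{visc} holds with $1-\eps^2$ in place of $g$. If $(u,D)$ is $\eps$-flat in $B_1$ in the direction $e_n$, then it is $\eps/2$-flat in $B_{\bar r}$ in a direction $\nu$ with $|\nu-e_n|\le C\eps$.
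\end{lem}

\begin{proof}
It suffices to prove the conclusion along a subsequence of any sequence $(u_k,D_k)$ satisfying the hypotheses with $\eps_k\to0$. We may assume that $p_k$ tends to a constant $p$.

\smallskip
{\it Step 1: Compactness.} Let $U_k=(u_k-x_n)/\eps_k$. Then $|U_k|\le1$ on $D_k$, $\partial_nU_k\le\eps_k$ in $B_1$, and
$$B_1\cap\{x_n>\eps_k\}\subset\{u_k>0\}\subset D_k\subset\{x_n\ge-\eps_k\}.$$
In $B_1\cap\{x_n>0\}$ we have $u_k\to x_n$ in $C^1_{\rm loc}$. Since $\Delta_{p_k(x)}x_n=0$, the function $U_k$ solves an equation $\dv(A_k\nabla U_k)=O(\eps_k)$ with $A_k\to A_0$ locally uniformly. By the De Giorgi--Nash theorem, a subsequence converges locally uniformly there to a function $U$ with $\mathcal LU=0$, $|U|\le1$ and $\partial_nU\le0$. For $x_n\ge0$ define
$$U^*(x)=\limsup_{k\to\infty,\ D_k\ni y\to x}U_k(y),$$
and extend $U^*$ evenly in $x_n$. It is upper semicontinuous and equals $U$ for $x_n>0$.

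\smallskip
{\it Step 2: The limit is $\mathcal L$-harmonic in $B_1$.} Fix $s>0$. Suppose that a quadratic polynomial $q$ with $\mathcal Lq<0$ touches $U^*+s|x_n|$ strictly from above at $\bar x$. Then $\bar x_n=0$. Replacing $q$ by its even part, we may assume that $\partial_nq(\bar x)=0$. Along a subsequence there are $x_k\to\bar x$ and constants $c_k$ such that
$$\varphi_k=x_n+\eps_k(q-sx_n+c_k)$$
touches $(u_k,D_k)$ at $x_k$. We have $\Delta_{p_k(x)}\varphi_k=\eps_k(\mathcal Lq+o(1))<-2\eps_k^2$ a.e. So the comparison principle excludes $u_k(x_k)>0$. Hence $|\nabla\varphi_k(x_k)|\ge1-\eps_k^2$. But $|\nabla\varphi_k(x_k)|=1-\eps_k(s+o(1))$, a contradiction.

Thus $U^*+s|x_n|$ is $\mathcal L$-subharmonic, and letting $s\to0$, so is $U^*$. On the other hand, $U^*$ is a.e.\ the limit as $t\downarrow0$ of the functions $U(x',|x_n|+t)$, which are $\mathcal L$-superharmonic because $\partial_nU\le0$. So $\mathcal LU^*=0$ in distributions. A subharmonic function is the limit of its averages at every point, so $U^*$ is smooth and $\mathcal L$-harmonic.

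\smallskip
{\it Step 3: Conclusion.} By the definition of $U^*$,
$$U_k\le U^*(x',x_n^+)+o(1)\quad\text{in }D_k\cap B_{1/2}.$$
For small $t>0$ and $x_n\le t$ we have $U_k(x)\ge U_k(x',t)-\eps_k$ in $B_{1/2}$. Hence
$$U_k\ge U^*(x',x_n^+)-o(1)\quad\text{in }B_{1/2}.$$
In particular $U^*(0)=0$. Since $U^*$ is even, $\xi=\nabla U^*(0)$ is horizontal. Moreover $|\xi|\le C$, and $|U^*(x',x_n^+)-\xi\cdot x|\le C\bar r^2$ in $B_{\bar r}$. We fix $\bar r$ with $C\bar r\le1/4$. For large $k$ the conclusion holds with $\nu=(e_n+\eps_k\xi)/|e_n+\eps_k\xi|$.
\end{proof}

\section{Regularity of the free boundary}\label{s8}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Part (i) and the inclusion $O\cap Z\subset R_2$ are contained in Proposition \ref{theta}. The inclusions $R_2\subset O\cap Z$ and $R_1\subset\partial^*K$ follow from the definitions.

\smallskip
{\it Step 1: $\partial^*K\subset R_1$.} Let $x_1\in\partial^*K$. Then $x_1\in D\cap Z\cap\hK$. After a rotation, every blow-up of $K$ at $x_1$ is $\{x_n<0\}$. By Lemma \ref{half}, $g(x_1)x_n^+$ is a blow-up of $u$ at $x_1$. By the density bound in Lemma \ref{perimeter}, the corresponding rescalings of $D$ eventually avoid every compact subset of $\{x_n<0\}$. Also $\theta(x_1)\le g(x_1)$, and $\theta$ is upper semicontinuous.

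Hence, for any $\sigma>0$, there is $R\le\sigma$ with the following property. For $x_0\in D\cap Z\cap B_R(x_1)$ set
$$r_j=\bar r^jR,\qquad u_j=\frac{u(x_0+r_j\,\cdot)}{g(x_0)r_j},\qquad D_j=\frac{D-x_0}{r_j}.$$
Then the pair with $j=0$ is $\eps_1$-flat in $B_1$, and $\Psi(R)\le\sigma$, with $\Psi$ as in Lemma \ref{decay}. We may assume $\eps_1$ so small that $\eps_1$-flatness implies the density hypothesis of that lemma.

Let $\vartheta=(1-c_1)^{1/2}$. We claim that $(u_j,D_j)$ is $\vartheta^j\eps_1$-flat in $B_1$ for every $j$. Suppose that this holds up to the index $j$. Lemma \ref{decay} then gives $\Psi(r_j)\le C\sigma\vartheta^{2j}$. Computing as in Lemma \ref{scaling}, we find for $u_j$ and its exponent $p_j$
$$|\nabla p_j|\le Cr_j,\qquad|\Delta_{p_j(x)}u_j|\le Cr_j\ \text{ in }\{u_j>0\},\qquad|\nabla u_j|\le1+C(\Psi(r_j)+r_j).$$
Moreover \eqref{visc} holds for $(u_j,D_j)$ with $1-Cr_j$ in place of $g$. All these errors are at most $C\sigma\vartheta^{2j}$, which is less than $(\vartheta^j\eps_1)^2$ if $\sigma$ is small. Since $\vartheta\ge1/2$, Lemma \ref{improve} gives the claim for $j+1$.

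The directions converge geometrically to some $\nu(x_0)$. So $(u,D)$ is $C(r/R)^{\alpha'}$-flat around $x_0$ in the direction $\nu(x_0)$ at every scale $r\le R$, after division by $g(x_0)$, where $\bar r^{\alpha'}=\vartheta$. This holds uniformly in $x_0$. As usual, it follows that near $x_1$ the set $D\cap Z$ is a $C^{1,\alpha'}$ graph, with $u>0$ above it and $\Omega\setminus D$ below it. Together with the interior estimate, these expansions show that $\nabla u$ is H\"older continuous up to the graph, where it equals $g\nu$. Thus $x_1\in R_1$, and (ii) is proved.

\smallskip
{\it Step 2: Proof of {\rm(iii)}.} Near $R_1$ the divergence theorem gives $\mu=g^{p-1}\HH|_{R_1}$. In $\Omega\setminus\hK$ we use Proposition \ref{nomass}. It remains to consider $\hK\setminus\partial^*K$. By Federer's theorem, $K$ has density $0$ or $1$ at $\HH$-a.e.\ point of this set, and hence at $\mu$-a.e.\ point, because $\mu(B_r)\le Cr^{n-1}$. Since $\supp\mu\subset D$, Lemma \ref{perimeter} excludes density $1$ on $\supp\mu$. This proves (iii).

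\smallskip
{\it Step 3: Proof of {\rm(iv)}.} Clearly $R_1\cup R_2$ is a relatively open subset of $\supp\mu$. The function $\chi_K$ is not a.e.\ constant near any point of $\Sigma_0$, so $\Sigma_0$ lies in the closure of $\partial^*K=R_1$. Hence an open ball that misses $R_1\cup R_2$ also misses $\Sigma_0$, and it has $\mu$-measure zero by (iii). This proves the density.

Finally let $f\le0$, and suppose that $\mu=0$ near some $x_0\in F(u)$. Near $x_0$ the function $u$ is then a nonnegative $C^1$ solution of $\Delta_{p(x)}u\le0$ vanishing at $x_0$. By the strong minimum principle for Lipschitz exponents \cite[Theorem 4.1]{Wo}, $u\equiv0$ near $x_0$. This contradicts $x_0\in F(u)$.
\end{proof}

\appendix
\section{Limits of the singular perturbation problem}

\begin{proof}[\bf Proof of Corollary \ref{corflame}]
Write $\beta_\eps(s)=\eps^{-1}\beta(s/\eps)$, $B_\eps(s)=\int_0^s\beta_\eps$ and $\lambda=\int\beta$. By \cite[Theorem 2.1]{LW1}, the $u^\eps$ are locally uniformly Lipschitz. Lemma \ref{conv} gives strong convergence of the gradients, and so $\Delta_{p(x)}u=f$ in $\Omega^+(u)$.

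Testing \eqref{flame} with a cutoff shows that $\beta_\eps(u^\eps)$ is bounded in $L^1_{\rm loc}$. So $B_\eps(u^\eps)$ is bounded in $BV_{\rm loc}$. Also, for each $s>0$, the measure of $\{s<u^\eps/\eps<1-s\}$ tends to zero locally. Hence, along a subsequence, $B_\eps(u^\eps)\to\lambda\chi_{\Omega\setminus K}$ in $L^1_{\rm loc}$ for some Borel set $K\subset\{u=0\}$.

Let $h=\beta_\eps(u^\eps)+f^\eps$, regarded as a fixed function of $x$. Then $u^\eps$ locally minimizes the convex functional $\int(|\nabla w|^{p_\eps}/p_\eps+hw)$. Comparing with $u^\eps\circ(I+tX)^{-1}$ and differentiating at $t=0$, we obtain
$$\int\big(T_{p_\eps}(\nabla u^\eps)+(\lambda-B_\eps(u^\eps))I\big):DX=\int\big(e_{p_\eps}(\nabla u^\eps)\nabla p_\eps-f^\eps\nabla u^\eps\big)\cdot X .$$
Here $\nabla p_\eps$ and $f^\eps$ converge weakly$^*$, and all the other factors converge strongly. In the limit we get \eqref{stat}.
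\end{proof}

\end{document}
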